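\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Mass of eigenfunctions near the nodal set]{Optimal estimates for the mass of Laplace eigenfunctions near the nodal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a Laplace eigenfunction with eigenvalue $\lambda$ on a closed manifold with $|\Sec|\le K$. We show that the $r$-neighbourhood of its nodal set carries the fraction $\frac12\lambda r^2\big(1+O((\lambda+K)r^2)\big)$ of the $L^1$ mass. Next, assuming only $\Ric\ge-K$, we use heat flow to obtain the same law with relative error $O(r\sqrt{\lambda+K})$. Both orders are optimal, and the constants depend only on the dimension. Finally, we find the order of the $L^p$ mass in the neighbourhood for every $0<p\le\infty$, uniformly under a lower Ricci bound.
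\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and let $\varphi\not\equiv0$ be a real solution of
\[
-\Delta\varphi=\lambda\varphi,\qquad\lambda>0.
\]
We ask how much of the mass of $\varphi$ lies close to its zeros, and which geometric data are needed to answer this.

We write $N_\varphi=\{\varphi=0\}$, $T_r=\{x:d(x,N_\varphi)<r\}$ and $\varphi^\pm=\max(\pm\varphi,0)$. The volume of a set $E$ is $|E|$, and $\fint$ denotes an average. If $B$ is a ball or a cube, $kB$ is its concentric dilate. A set is $\rho$-separated if its points are at mutual distance at least $\rho$. In our statements and proofs, $c$, $C$ and the constants in $\lesssim$, $\sim$, $O(\cdot)$ depend only on $n$ and on the exponents involved.

\subsection{The $L^1$ mass near the zero set}

Georgiev and Mukherjee \cite[Theorem 1.1]{GM} proved, under two-sided sectional curvature bounds, that for small $r$ and $0<t\le r^2$,
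\[
\|\varphi\|_{L^1(T_r)}\ge\big(1-e^{-t\lambda}-C_1\Theta_n(r^2/t)\big)\|\varphi\|_{L^1(M)}.
\]
Here $\Theta_n(r^2/t)$ is the probability that Euclidean Brownian motion leaves a ball of radius $r$ by time $t$. For small $\lambda r^2$, the best choice of $t$ gives a fraction of order $\lambda r^2/|\log(\lambda r^2)|$. They also gave an upper bound on surfaces, and asked for lower bounds in $L^p$.

The strongest later result that we know is due to Mukherjee \cite[Theorems 1.6 and 1.7]{M}. For $0<p<\infty$ and small $r\sqrt\lambda$, he shows that
\begin{equation}\label{eq:Muk}
\int_{T_r}(\varphi^\pm)^p=\frac{r^{p+1}J_p}{p+1}\Big(1+O_{M,p}\big((r\sqrt\lambda)^{\min(p,1)}\big)\Big),\qquad J_p=\int_{N_\varphi}|\nabla\varphi|^p\,dS,
\end{equation}
and that $J_p$ is comparable to $\lambda^{(p+1)/2}\int_M|\varphi|^p$. For $p=1$, the fraction of mass in $T_r$ is thus $\frac12\lambda r^2(1+O_M(r\sqrt\lambda))$. The proof uses smooth compactness of the rescaled metrics, and its constants depend on the particular metric.

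Our first result improves this relative error to its square, under the hypothesis of \cite{GM}.

\begin{theorem}\label{thm:sec}
If $|\Sec|\le K$ and $0<r\le(\lambda+K)^{-1/2}$, then
\[
\|\varphi\|_{L^1(T_r)}=\frac{\lambda r^2}2\Big(1+O\big((\lambda+K)r^2\big)\Big)\|\varphi\|_{L^1(M)}.
\]
\end{theorem}

The leading term needs much less geometry.

\begin{theorem}\label{thm:ric}
If $\Ric\ge-K$ with $K\ge0$, and $0<r\le(\lambda+K)^{-1/2}$, then for either sign
\[
\|\varphi^\pm\|_{L^1(T_r)}=\frac{\lambda r^2}4\Big(1+O\big(r\sqrt{\lambda+K}\big)\Big)\|\varphi\|_{L^1(M)}.
\]
\end{theorem}

\subsection{Other exponents}

\begin{theorem}\label{thm:Lp}
Let $\Ric\ge-K$ with $K\ge0$, let $0<p\le\infty$, and let $0<r\le(\lambda+K)^{-1/2}$. Then
\[
\|\varphi\|_{L^p(T_r)}\le C(n,p)\big(r\sqrt{\lambda+K}\big)^{1+1/p}\|\varphi\|_{L^p(M)}.
\]
If also $\lambda\ge nK$, then for either sign
\[
\|\varphi^\pm\|_{L^p(T_r)}\ge c(n,p)\big(r\sqrt\lambda\big)^{1+1/p}\|\varphi\|_{L^p(M)}.
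\]
\end{theorem}

We add some remarks on scope and sharpness.

\begin{itemize}
\item No bound on injectivity radius, volume or diameter is assumed. Letting $r\to0$ in Theorem \ref{thm:Lp} and using (\ref{eq:Muk}), we get $J_p\sim\lambda^{(p+1)/2}\int_M|\varphi|^p$ for $\lambda\ge nK$, with constants depending only on $n$ and $p$.

\item The error in Theorem \ref{thm:sec} is optimal. For $\sin(kx_1)$ on a flat torus, the fraction of mass in $T_r$ is $1-\cos(r\sqrt\lambda)=\frac12\lambda r^2(1-\lambda r^2/12+\cdots)$.

\item The error in Theorem \ref{thm:ric} is optimal, even for $K=0$ and after adding the two signs. Consider the convex surface $x_1^2+x_2^2+x_3^2/\varepsilon^2=1$. The Dirichlet ground state of its upper half extends oddly to an eigenfunction whose nodal set is the equator. In geodesic polar coordinates, the upper half is $(1+o(1))$-bi-Lipschitz to the unit disc as $\varepsilon\to0$. Let $f(\rho)$ be the ground state of the disc, with eigenvalue $\lambda_0$. Since $f''(1)=-f'(1)$, the fraction of mass in $T_r$ tends to
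\[
\int_{1-r}^1f\rho\,d\rho\Big/\int_0^1f\rho\,d\rho=\frac{\lambda_0r^2}2\Big(1-\frac r3+O(r^2)\Big).
\]
Products with flat tori give examples for all $n$.

\item The range $p>0$ is complete. The case $p=0$ of $\int_{T_r}|\varphi|^p\lesssim(r\sqrt{\lambda+K})^{1+p}\int_M|\varphi|^p$ would imply the upper bound in Yau's nodal conjecture, to which the preprint \cite{O} gives smooth counterexamples.

\item Our proof of Theorem \ref{thm:Lp} uses compactness and gives no explicit constants. We do not know whether $|\Ric|\le K$ is enough in Theorem \ref{thm:sec}.
\end{itemize}

\section{The nodal measure}

All three theorems are scale invariant, so from now on $\lambda+K=1$ and $r\le1$. We put $m=n+1$ and use the harmonic function
\[
u(x,z)=e^{\sqrt\lambda z}\varphi(x)\quad\text{on }\hat M=M\times\RR.
\]
We use the following consequences of a lower Ricci bound, on balls $B$ in $M$ or $\hat M$ of radius $s\lesssim1$; see \cite{SY,Sa} and \cite[Theorem 6.33]{CC}.
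\begin{itemize}
\item Volume doubling, the Poincar\'e inequality and the Harnack inequality.
\item The gradient estimate $\sup_B|\nabla f|\lesssim s^{-1}\sup_{2B}|f|$ for harmonic $f$.
\item The mean value inequality $\sup_Bf^p\lesssim\fint_{\frac54B}f^p$, for $p>0$ and $f\ge0$ with $\Delta f\ge-Cs^{-2}f$.
\item The existence of cutoffs $\eta$ equal to $1$ on $B$ and supported in $2B$, with $s|\nabla\eta|+s^2|\Delta\eta|\lesssim1$.
\end{itemize}

Let $\mu=|\nabla\varphi|\,dS$ on the regular part of $N_\varphi$. The identity of Sogge and Zelditch \cite[Proposition 1]{SZ} says that
\begin{equation}\label{eq:SZ}
(\Delta+\lambda)\varphi^\pm=\mu,\qquad\text{whence}\quad\mu(M)=\tfrac\lambda2\|\varphi\|_{L^1(M)}.
\end{equation}
Correspondingly, $\Delta u^\pm=\hat\mu:=e^{\sqrt\lambda z}\mu\otimes dz$.

\begin{lemma}\label{lem:mu}
If $B$ is a ball of radius $s\lesssim1$ centred at a zero of $\varphi$, then
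\[
|B|\sup_B|\varphi|\lesssim s^2\mu(2B),\qquad s^2\mu(B)\lesssim\int_{2B}\varphi^\pm.
\]
The same holds for $u$ and $\hat\mu$ on $\hat M$.
\end{lemma}

\begin{proof}
For the second inequality, test against a cutoff. It is enough to prove the first for $u$. Let $U_\pm\ge0$ be harmonic in $2B$ with $U_\pm-u^\pm\in W_0^{1,2}(2B)$. Then $U_+-U_-=u$, so
\[
f:=\min(U_+,U_-)=U_+-u^+\in W_0^{1,2}(2B),\qquad-\Delta f=\hat\mu.
\]
As $U_+=U_-$ at the centre, Harnack's inequality gives $f\ge a:=c\sup_B|u|$ on $B$. Test with $\min(f,a)$ and use the one-dimensional Friedrichs inequality in $z$. This gives
\[
s^{-2}a^2|B|\lesssim\int|\nabla\min(f,a)|^2\le a\,\hat\mu(2B).\qedhere
\]
\end{proof}

Summing over separated subsets of $N_\varphi$, we obtain
\begin{equation}\label{eq:sum}
\int_{T_r}|\varphi|\lesssim r^2\mu(M),\qquad\sum_i|B(y_i,1)|\sup_{B(y_i,10)}(|\varphi|+|\nabla\varphi|)\lesssim\mu(M)
\end{equation}
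for any $c$-separated set $\{y_i\}\subset N_\varphi$. By the first bound, we may assume in Theorems \ref{thm:sec} and \ref{thm:ric} that $r$ is below any given dimensional constant.

\section{Bounded curvature: proof of Theorem \ref{thm:sec}}

We have to show that $\int_{T_r}|\varphi|=(r^2+O(r^4))\mu(M)$. The cubic terms from the two sides of $N_\varphi$ cancel. The main work is to control the curvature of $N_\varphi$ near critical points without losing a logarithm.

\subsection{Integration along normals}

Let $\beta_k(x)=\max_{\bar B(x,kr)}|\nabla^2\varphi|$, and put
\[
N_0=\{y\in N_\varphi:|\nabla\varphi(y)|>10r\beta_2(y)\}.
\]
On $N_0$, let $\nu=\nabla\varphi/|\nabla\varphi|$ and let $A$ be the second fundamental form. Then $|A|\le\beta_2/|\nabla\varphi|\le1/(10r)$.

For $y\in N_0$ and $|t|\le r$, the normal geodesic is the only shortest path from $\exp_y(t\nu)$ to $N_\varphi$. To see this for $t>0$, take any path of length at most $t$ from that point to $N_\varphi$. Lift it through $\exp_y$ to a path from $t\nu$ to $\ell e$, where $|e|=1$ and $0\le\ell\le2r$. If $\ell>0$, Rauch's theorem and the spherical cosine law give
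\[
\langle e,\nu\rangle\ge\tan(\ell/2)/\tan t\ge\ell/(4r).
\]
Taylor's formula then gives $\varphi(\exp_y\ell e)\ge\ell^2\big(|\nabla\varphi(y)|/(4r)-\beta_2(y)/2\big)>0$, a contradiction. So $\ell=0$, and the Gauss lemma proves the claim. The case $t<0$ is symmetric.

Thus $(y,t)\mapsto\exp_y(t\nu)$ is injective on $N_0\times(-r,r)$. By the Jacobi equation, its Jacobian $J$ satisfies
\[
J\sim1,\qquad|J'(0)|\lesssim|A|,\qquad|J''|\lesssim1+|A|^2.
\]
Let $S$ be the part of $T_r$ outside its image. The nearest zeros to a point of $S$ lie outside $N_0$, so
\begin{equation}\label{eq:S}
|\nabla\varphi|\le11r\beta_3,\qquad|\varphi|\le11r^2\beta_3\qquad\text{on }S.
\end{equation}

Write $d=d(\cdot,N_\varphi)$ and test $(\Delta+\lambda)|\varphi|=2\mu$ with $\frac12(r-d)_+^2$. By (\ref{eq:sum}),
\[
\int_{T_r}|\varphi|-r^2\mu(M)=\int_{T_r}\big(|\varphi|-(r-d)\langle\nabla d,\nabla|\varphi|\rangle\big)+O(r^4)\mu(M).
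\]
Along a normal, with $v(t)=\varphi(\exp_yt\nu)$, the integrand on the right is $-((r-|t|)v)'$. That normal therefore contributes $\int_{-r}^r(r-|t|)vJ'\,dt$. Since $|\nabla\varphi||A|\le\beta_2$ at $y$,
\[
vJ'=t|\nabla\varphi(y)|J'(0)+O\big(t^2(\beta_2|A|+|\nabla\varphi|)(y)\big),
\]
and the first term is odd. In view of (\ref{eq:S}), the theorem follows once we prove
\begin{equation}\label{eq:omega}
\omega(M)\lesssim\mu(M),\qquad\text{where }\omega=\beta_2|A|\,dS|_{N_0}+r^{-2}\beta_3\,dV|_S.
\end{equation}

\subsection{Reduction to a chart}

Fix $y\in N_\varphi$, put $o=(y,0)$, and pull back the metric of $\hat M$ by $\exp_o$. Near the origin, the resulting metric $\gamma$ has bounded curvature and injectivity radius bounded below. So, given a small $\varepsilon_0=\varepsilon_0(n)$, it has harmonic coordinates on a cube $10Q_0\subset\RR^m$ of side $\sim1$ about the origin, with
\[
|\gamma_{ij}-\delta_{ij}|\le\varepsilon_0,\qquad\|\gamma\|_{C^{1,1/2}}+\|\gamma\|_{W^{2,2}}\lesssim1;
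\]
see \cite{JK,An}. We keep the names $u$, $N_0$, $S$ for the lifts of $u$, $N_0\times\RR$, $S\times\RR$. Let $\tilde\omega$ be the lift of $\omega\otimes dz$. Normalizing $\sup_{10Q_0}|u|=1$, we shall prove
\begin{equation}\label{eq:chart}
\tilde\omega(Q_0)\lesssim1.
\end{equation}

This implies (\ref{eq:omega}). Indeed, choose $\rho\sim1$ so that the ball $\tilde B_{3\rho}\subset T_o\hat M$ lies in $Q_0$. Let $k$ be the number of preimages of $o$ in $\tilde B_{2\rho}$. By lifting shortest paths, each point of $B(o,\rho)$ has at least $k$ preimages in $\tilde B_{3\rho}$ and at most $k$ in $\tilde B_\rho$. Hence
\[
k\,(\omega\otimes dz)(B(o,\rho))\le\tilde\omega(Q_0),\qquad k|B(o,\rho)|\gtrsim1.
\]
Undoing the normalization gives $\omega(B(y,\rho/2))\lesssim|B(y,1)|\sup_{B(y,10)}|\varphi|$, and we sum using (\ref{eq:sum}).

\subsection{Cubes on which the Hessian is almost constant}

In the chart, $\gamma^{ij}\partial_i\partial_ju=0$. Let $H=D^2u$ be the coordinate Hessian. For a dyadic cube $Q\subset Q_0$ of side $\rho=\rho_Q$, put $b_Q=\sup_{4Q}|H|$. Affine functions solve the equation, so Schauder estimates give
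\begin{equation}\label{eq:sch}
\sup_{8Q_0}\big(|H|+|D^3u|\big)\lesssim1,\qquad\sup_Q|D^3u|\lesssim b_Q/\rho.
\end{equation}
Fix a small $\varepsilon=\varepsilon(n)$. Call $Q$ \emph{good} if $\osc_{4Q}H\le\varepsilon b_Q$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:bad}
The sum of $b_Q\rho^{m-2}$ over the bad cubes of side $\rho$ is $\lesssim\rho^{1/(4m)}$.
\end{lemma}

\begin{proof}
We perturb the classical subharmonicity of powers of higher gradients \cite{CZ}. Differentiating the equation gives
\[
|\operatorname{tr}\partial_kH|\le C\varepsilon_0|D^3u|+C'|H|,\qquad|\Delta_\gamma H|\lesssim|D^3u|+|D^2\gamma||H|,
\]
with $C$ independent of $\varepsilon_0$. A trace-free symmetric matrix $T$ satisfies $|Te|^2\le(1-\frac1m)|T|^2$ for unit vectors $e$. Also $|\partial_eH|^2=\sum_k|(\partial_kH)e|^2$. So $f=(|H|^2+\delta)^{1/2}$ satisfies
\[
|Df|^2\le\big(1-\tfrac1{2m}\big)|D^3u|^2+C|H|^2.
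\]
With $q=1-\frac1{4m}$ and $\varepsilon_0$ small, it follows that
\begin{align*}
\Delta_\gamma f^q&=qf^{q-2}\big(|DH|_\gamma^2-(2-q)|Df|_\gamma^2+H\cdot\Delta_\gamma H\big)\\
&\ge cf^{q-2}|D^3u|^2-C(1+|D^2\gamma|)f^q.
\end{align*}
Integrating against a cutoff and letting $\delta\to0$, we get
\begin{equation}\label{eq:kato}
\int_{6Q_0}|H|^{q-2}|D^3u|^2\lesssim1.
\end{equation}

Put $e_Q=\rho^2\fint_{6Q}|H|^{q-2}|D^3u|^2$ and $a=(\fint_{6Q}|H|^{2-q})^{1/(2-q)}$. The Sobolev--Poincar\'e inequality for $|H|^{q/2}$ gives $a^q\lesssim b_Q^q+e_Q$.

Let $P$ be the quadratic polynomial such that $D^j(u-P)$ has mean zero on $6Q$ for $j\le2$. Then
\[
\Delta_\gamma(u-P)(x)=\fint_{6Q}\big(\gamma^{ij}(x')-\gamma^{ij}(x)\big)H_{ij}(x')\,dx'.
\]
This function is $O(\rho a)$ and has Lipschitz constant $O(a)$. By the Schauder and Poincar\'e inequalities,
\[
\osc_{4Q}H\lesssim\rho\fint_{6Q}|D^3u|+\rho a\le e_Q^{1/2}a^{1-q/2}+\rho a.
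\]
If $Q$ is bad and $\rho$ is small, these estimates force $b_Q^q\lesssim e_Q$. Badness and (\ref{eq:sch}) also give $b_Q\lesssim\rho$. Hence $b_Q\lesssim\rho^{1-q}e_Q$, and we sum using (\ref{eq:kato}). For $\rho\gtrsim1$ the lemma is trivial.
\end{proof}

Subdivide $Q_0$ dyadically, stopping when a cube is good or has side in $(20r,40r]$. Every final cube other than $Q_0$ has a bad parent. Thus
\begin{equation}\label{eq:final}
\sum_{Q\text{ final}}b_Q\rho_Q^{m-2}\lesssim1.
\end{equation}
Let $A_E$ be the Euclidean second fundamental form of the regular part of $\{u=0\}$.

\begin{lemma}\label{lem:good}
If $Q$ is a final cube of side $\rho$ with $b_Q>0$, then
\[
|Q\cap\{|Du|\le Crb_Q\}|\lesssim r^2\rho^{m-2},\qquad\int_{N_0\cap Q}(\rho^{-1}+|A_E|)\,dS\lesssim\rho^{m-2}.
\]
\end{lemma}

\begin{proof}
Suppose $\rho\le40r$. The first bound is trivial. The second holds because $|A_E|\lesssim1/r$ on $N_0$, and the normal segments of length $r$ are disjoint, lie in $2Q$, and have $J\sim1$.

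Otherwise $Q$ is good, and we rescale so that $\rho=b_Q=1$. Then $|D^3u|\lesssim1$ and $|H-H_0|\le\varepsilon$ on $Q$, for a matrix $H_0$ with $|H_0|=1$ and $|\operatorname{tr}H_0|\le C\varepsilon_0$. Such a matrix has two eigenvalues of modulus at least $c$. So there is a ball $\mathcal P$ of radius $c$ in the Grassmannian of $2$-planes such that both eigenvalues of $H_0|_P$ have modulus at least $c$ for $P\in\mathcal P$.

Let $v$ be the restriction of $u$ to a slice of $\bar Q$ parallel to $P\in\mathcal P$. For $\varepsilon$ small,
\[
|Dv(x)-Dv(x')|\sim|x-x'|.
\]
This and Fubini's theorem give the first bound. Also, $v$ is strictly convex or concave along each of the two eigendirections of $H_0|_P$, so it has at most two zeros on each line in those directions. Hence $\{v=0\}$ has length $\lesssim t$ in every disc of radius $t$.

If $v$ has zeros, let $x_0$ minimize $|Dv|$ among them, and put $\delta=|Dv(x_0)|$. Then $|Dv(x)|\lesssim\delta+|x-x_0|$ on the slice, and the reverse inequality holds on $\{v=0\}$. The function
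\[
\Theta=\langle(D^2v)^{-1}Dv,Dv\rangle-2v
\]
satisfies $|D\Theta|\lesssim|Dv|^2$ and $|\Theta(x_0)|\lesssim\delta^2$. So the curvature of $\{v=0\}$ is
\[
\kappa=\frac{|\det D^2v|\,|\Theta|}{|Dv|^3}\lesssim1+\frac{\delta^2}{(\delta+|x-x_0|)^3}.
\]
With the length bound, this gives $\int_{\{v=0\}}(1+\kappa)\lesssim1$.

Let $\nu_E$ be the Euclidean unit normal, and let $\tau_P\in P\cap\nu_E^\perp$ be its projection to $P$ turned through a right angle. Then $\kappa=|A_E(\tau_P,\tau_P)|/|\tau_P|^3$, and the coarea factor of the slicing is $|\tau_P|\le1$. Therefore
\[
\int_{N_0\cap Q}\big(|\tau_P|+|A_E(\tau_P,\tau_P)|\big)\,dS\lesssim1.
\]
As $P$ ranges over $\mathcal P$, the lines $\RR\tau_P$ fill a nonempty open set of directions in $\nu_E^\perp$. By homogeneity and compactness, the average of the integrand over $\mathcal P$ is therefore $\gtrsim1+|A_E|$. This proves the second bound.
\end{proof}

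We can now prove (\ref{eq:chart}). On a final cube $Q$ we have $\beta_3\lesssim b_Q+|Du|$. On $S\cap Q$, for small $r$, (\ref{eq:S}) then gives $\beta_3\lesssim b_Q$ and $|Du|\lesssim rb_Q$. On $N_0\cap Q$ we have $|A|\lesssim1+|A_E|$ and $|Du||A_E|\le b_Q$, so
\[
\beta_2|A|\lesssim b_Q(1+|A_E|)+|Du|.
\]
Testing $\Delta_\gamma u^+$ against a cutoff shows that $\int_{N_0\cap Q_0}|Du|\,dS\lesssim1$. Lemma \ref{lem:good} and (\ref{eq:final}) now give (\ref{eq:chart}), and Theorem \ref{thm:sec} follows. \qed

\section{Heat flow and maxima over balls: proof of Theorem \ref{thm:ric}}

By symmetry and (\ref{eq:SZ}), it suffices to show that $\int_{T_r}\varphi^-=(\frac12r^2+O(r^3))\mu(M)$ for $r\le1/40$. We no longer control $N_\varphi$ as a hypersurface. We describe the tube instead through the functions
\[
\varphi_t(x)=\max_{\bar B(x,t)}\varphi,\qquad w_t=\varphi_t-\varphi.
\]
By the maximum principle and unique continuation, $\varphi$ has no local maximum in $\{\varphi\le0\}$. Hence $w_r>0$ there, and
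\[
\Omega:=T_r\cap\{\varphi<0\}=\{0<\varphi^-<w_r\}.
\]
The function $\varphi_t(x)$ is Lipschitz in $(x,t)$, and $\varphi_{t+\varepsilon}(x)=\max_{\bar B(x,\varepsilon)}\varphi_t$. So $\partial_t\varphi_t=|\nabla\varphi_t|$ almost everywhere.

\subsection{Two estimates for $w_t$}

The first adapts the use of heat flow to carry Laplacian bounds through the Hopf--Lax formula, as in \cite{MS}.

\begin{lemma}\label{lem:heat}
For $t\le r$, $\Delta w_t$ is a measure, and $|\Delta w_t|(T_1)+\int_{T_1}|\nabla w_t|\lesssim r\mu(M)$.
\end{lemma}

\begin{proof}
By \cite{RS}, the heat kernel measures at time $\tau$ based at $x$ and $y$ have a coupling supported on pairs at distance at most $e^{K\tau}d(x,y)$. Put $G(x)=\max_{\bar B(x,1)}|\nabla\varphi|$. Maximizing $e^{\tau\Delta}\varphi(y)=e^{-\lambda\tau}\varphi(y)$ over $y\in\bar B(x,t)$, we get for small $\tau$
\[
e^{-\lambda\tau}\varphi_t\le e^{\tau\Delta}\varphi_{te^{K\tau}}\le e^{\tau\Delta}\big(\varphi_t+t(e^{K\tau}-1)G\big).
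\]
Differentiating at $\tau=0$ gives $(\Delta+\lambda)\varphi_t\ge-KtG$ in distributions. As $0\le w_t\le tG$, we conclude that $\Delta w_t\ge-tG$.

Let $B$ be a ball of radius $2$ centred on $N_\varphi$. Caccioppoli's inequality gives $\fint_{2B}|\nabla w_t|\lesssim t\sup_{4B}G$. Testing $|\Delta w_t|\le\Delta w_t+2tG$ against a cutoff gives $|\Delta w_t|(B)\lesssim t|B|\sup_{4B}G$. Now sum using (\ref{eq:sum}).
\end{proof}

Let $h=(|\nabla\varphi|^2+\lambda\varphi^2)^{1/2}$. Bochner's formula for $u$, with the refined Kato inequality \cite{SY}, gives $\Delta h+h\ge|\nabla h|^2/(nh)$ weakly. Let $B$ run over the balls of radius $r$ centred on a maximal $r$-separated subset of $N_\varphi$. The balls $2B$ cover $T_r$. Put
\[
a_B=\sup_{10B}h,\qquad e_B=r^2\fint_{20B}\Big(\frac{|\nabla h|^2}h+h\Big).
\]
Testing the inequality for $h$ against cutoffs at unit scale and using (\ref{eq:sum}), we find
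\begin{equation}\label{eq:e}
\sum_Be_B|B|\lesssim r^2\mu(M).
\end{equation}
Call $B$ \emph{degenerate} if $w_r<ra_B/2$ somewhere in $2B$.

\begin{lemma}\label{lem:energy}
For $t\le r$,
\[
\sum_B\frac1{a_B}\int_{2B}|\nabla w_t|^2+\sum_{B\text{ degenerate}}a_B|B|\lesssim r^2\mu(M).
\]
\end{lemma}

\begin{proof}
Fix $B$ and drop it from the subscripts. Let $a'=\sup_{15B}h$ and $\bar h=\fint_{15B}h$. The mean value inequality gives $a'\lesssim\fint_{20B}h$. Hence $r^2a'\lesssim e$, and the Poincar\'e inequality for $\sqrt h$ gives $a'\lesssim a+e$. Apply the mean value inequality to $(h-\bar h)_++r^2a'$, and then the Poincar\'e inequality. We get
\[
\fint_{10B}(a-h)^2\lesssim r^2\fint_{15B}|\nabla h|^2+r^4a'^2\lesssim(a+e)e.
\]
The left side is also at most $a^2$, so it is $\lesssim ae$. On $10B$ we have $0\le h-|\nabla\varphi|\le|\varphi|\le10ra$. Therefore
\[
\fint_{10B}(a-|\nabla\varphi|)^2\lesssim ae.
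\]

In $10B$ the field $\nabla\varphi/a$ has length at most $1$ and bounded divergence. Let $\Phi_\tau$ be its flow. On $9B$,
\[
ta\ge w_t\ge\int_0^ta^{-1}|\nabla\varphi|^2\circ\Phi_\tau\,d\tau\ge ta-2\int_0^t(a-|\nabla\varphi|)\circ\Phi_\tau\,d\tau.
\]
It follows that
\begin{equation}\label{eq:flow}
\fint_{9B}(ta-w_t)^2\lesssim r^2ae.
\end{equation}
Testing $\Delta w_t$ against $\eta^2(ta-w_t)$, with $\eta$ a cutoff for $2B$, now gives
\[
\int_{2B}|\nabla w_t|^2\lesssim ae|B|+ra|\Delta w_t|(4B).
\]
Finally, $|\nabla w_t|\le2a$ on $9B$. So if $B$ is degenerate, then $ra-w_r\ge ra/4$ on a ball of radius $r/8$, and (\ref{eq:flow}) gives $a\lesssim e$. We sum using (\ref{eq:e}) and Lemma \ref{lem:heat}.
\end{proof}

\subsection{An identity on the tube}

Write $v=\varphi^-$, $w=w_r$, $L=w/r$ and $\bar w=\fint_0^rw_t\,dt$. Let $\sigma=\min(1,v/w)$ on $\{\varphi<0\}$, and $\sigma=0$ elsewhere. This function is Lipschitz, and $\nabla\sigma=0$ almost everywhere outside $\Omega$. On $\Omega$,
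\[
w\nabla\sigma=\nabla v-\sigma\nabla w,\qquad Y:=\nabla v-\nabla\bar w=-\fint_0^r\nabla\varphi_t\,dt,\qquad L=\fint_0^r|\nabla\varphi_t|\,dt.
\]
Since $\nabla v-2\nabla\bar w+\sigma\nabla w=2Y-w\nabla\sigma$, completing the square gives
\begin{equation}\label{eq:id}
L=r\langle\nabla\sigma,\nabla v-2\nabla\bar w+\sigma\nabla w\rangle+\mathcal R,\qquad\mathcal R=\frac{L^2-|Y|^2+|\nabla\bar w-\sigma\nabla w|^2}L.
\end{equation}
The quantity $L^2-|Y|^2$ is nonnegative. It is at most the variance of $t\mapsto\nabla\varphi_t$, which equals that of $t\mapsto\nabla w_t$. Hence
\[
0\le\mathcal R\le\frac3L\Big(|\nabla w|^2+\fint_0^r|\nabla w_t|^2\,dt\Big).
\]

Let $\chi=\prod(1-\eta_B)$, where $B$ runs over the degenerate balls and $\eta_B$ is a cutoff for $2B$. By Lemmas \ref{lem:mu} and \ref{lem:energy}, for $t\le r$,
\begin{equation}\label{eq:chi}
\int(1-\chi)\,d\mu+r^{-2}\int(1-\chi)v+\int|\nabla\chi|\big(|\nabla v|+|\nabla w_t|\big)\lesssim\frac1r\sum_{B\text{ degenerate}}a_B|B|\lesssim r\mu(M).
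\end{equation}
A point of $\Omega$ where $\chi>0$ lies in some $2B$ on which $L\ge a_B/2$. So Lemma \ref{lem:energy} gives $\int_\Omega\chi\mathcal R\lesssim r^2\mu(M)$. Multiply (\ref{eq:id}) by $r\chi\sigma$ and integrate. As $r\sigma L=v$,
\[
\int_\Omega\chi v=r^2\int\chi\Big(\tfrac12\langle\nabla\sigma^2,\nabla v\rangle-\langle\nabla\sigma^2,\nabla\bar w\rangle+\tfrac13\langle\nabla\sigma^3,\nabla w\rangle\Big)+O(r^3)\mu(M).
\]
To evaluate the first term, test $(\Delta+\lambda)v=\mu$ with $\frac12\chi(1-\sigma^2)$. By (\ref{eq:sum}) and (\ref{eq:chi}),
\[
\tfrac12\int\chi\langle\nabla\sigma^2,\nabla v\rangle=\big(\tfrac12+O(r)\big)\mu(M).
\]
For the other two, take a cutoff $0\le\zeta\le1$ equal to $1$ on $T_{1/2}$ and supported in $T_1$, with $|\nabla\zeta|\le4$. Test $\Delta w_t$ with $\chi\zeta\sigma^k$. By Lemma \ref{lem:heat} and (\ref{eq:chi}),
\[
\Big|\int\chi\langle\nabla\sigma^k,\nabla w_t\rangle\Big|\le|\Delta w_t|(T_1)+\int\big(|\nabla\chi|+|\nabla\zeta|\big)|\nabla w_t|\lesssim r\mu(M).
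\]
Removing $\chi$ by (\ref{eq:chi}), we obtain $\int_\Omega v=(\frac12r^2+O(r^3))\mu(M)$. \qed

\section{All exponents: proof of Theorem \ref{thm:Lp}}

The difficult case is the upper bound for small $p$. We first prove a weaker bound by dimension reduction, in the spirit of Federer's argument and of quantitative stratification \cite{CN}. We then remove the loss.

\subsection{A rough bound}

Let $\mathfrak M$ be the set of pointed $\mathrm{RCD}(-1,m)$ spaces $(X,o)$, with the measure normalized by $|B(o,1)|=1$. It contains $\hat M$. For $s\le1$, let $X_{x,s}\in\mathfrak M$ be $X$ with base point $x$ and distances divided by $s$. We need the following facts.
\begin{itemize}
\item $\mathfrak M$ is compact and metrizable under pointed measured Gromov--Hausdorff convergence, and the curvature-dimension bounds pass to limits \cite{GMS}. Its members are geodesic and locally uniformly doubling, and their spheres are null sets \cite{St}.
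\item In an $\mathrm{RCD}(0,N)$ space, contracting a closed ball towards its centre along geodesics by a factor $t$ gives a set of at least $t^N$ times its measure \cite{St}.
\item An $\mathrm{RCD}(0,N)$ space containing a line splits as $\RR\times Y$, where $Y$ is $\mathrm{RCD}(0,N-1)$, and is a point if $N=1$ \cite{Gi}.
\item Uniformly bounded harmonic functions on converging balls are locally uniformly Lipschitz \cite[Theorem 1.1]{J}, and subconverge locally uniformly to a harmonic function \cite{AH}.
\end{itemize}

In this subsection and the next, $u$ is any harmonic function on $B(o,4)\subset X$ with $|u|\le1$, and $Z=\{u=0\}\cap\bar B(o,1)$. For $q>0$, $E\subset Z$ and $\rho\le1/2$, put
\[
\Sigma_q(E,\rho)=\sup_F\sum_{x\in F}|B(x,\rho)|\sup_{B(x,4\rho)}|u|^q,
\]
where $F$ runs over the $\rho$-separated subsets of $E$. This is subadditive in $E$, and is $\lesssim1$ by doubling.

Suppose $a,s\le1/2$, and suppose that for each $x\in E$ the bound $\Sigma_q(Z,a)\le\kappa$ holds on $X_{x,s}$ for all admissible functions. Covering $E$ by balls centred on a maximal $s$-separated subset and rescaling, we get
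\begin{equation}\label{eq:loc}
\Sigma_q(E,as)\le\kappa\,\Sigma_q(E,s).
\end{equation}
In particular, (\ref{eq:loc}) always holds with $\kappa=C$.

Fix $q$. Call a class $\mathcal C\subset\mathfrak M$ \emph{thin} if, for every $0<\theta<1$, we have $\Sigma_q(Z,\rho)\lesssim\rho^\theta$ uniformly in $X\in\mathcal C$, $u$ and $\rho$.

\begin{lemma}\label{lem:stable}
Let $\mathcal C$ be thin and $0<\theta<1$. There is a neighbourhood $\mathcal U$ of $\mathcal C$ with the following property. If $2\rho\le s\le1/2$, and $X_{x,t}\in\mathcal U$ for all $x\in E$ and $2\rho<t\le s$, then
\[
\Sigma_q(E,\rho)\lesssim(\rho/s)^\theta\,\Sigma_q(E,s).
\]
\end{lemma}

\begin{proof}
Using thinness with a larger exponent, choose $a\le1/2$ such that $\Sigma_q(Z,a)\le a^\theta/2$ on $\mathcal C$. Then $\Sigma_q(Z,a)\le a^\theta$ on a neighbourhood $\mathcal U$ of $\mathcal C$. Otherwise there are counterexamples $(X_j,u_j,F_j)$ with $X_j\to X\in\mathcal C$. The sets $F_j$ have bounded cardinality. Along a subsequence, $u_j$ converges to a harmonic function, $F_j$ converges to an $a$-separated set of its zeros, and the sums converge. This is a contradiction.

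Now iterate (\ref{eq:loc}) with $\kappa=a^\theta$ down to the last scale $a^js\ge2\rho$, and use it once more with $\kappa=C$.
\end{proof}

\begin{proposition}\label{prop:rough}
The class of all $M\times\RR$ with $\Ric_M\ge-1$ is thin.
\end{proposition}

\begin{proof}
\emph{Euclidean spaces are thin.} Let $X=\RR^k$ and let $\rho$ be small. A Taylor polynomial $P$ of $u$, of degree $D\lesssim\log(1/\rho)$, is harmonic and satisfies $|u-P|\le\rho^{2/q}$ on $B(o,2)$. The points $x\in F$ with $\sup_{B(x,4\rho)}|u|\le\rho^{1/q}$ contribute $\lesssim\rho$. For each remaining point, Harnack's inequality forces $P$ to vanish somewhere in $B(x,8\rho)$. By \cite{W}, if $P\not\equiv0$ and $D\rho\le1$, the $9\rho$-neighbourhood of $\{P=0\}\cap B(o,2)$ has volume $\lesssim D\rho$. Hence $\Sigma_q(Z,\rho)\lesssim\rho\log(1/\rho)$.

For $1\le k\le m$, let $\mathcal C_k$ consist of the spaces $\RR^k\times Y$, with $Y$ an $\mathrm{RCD}(0,m-k)$ space or a point. Then $\mathcal C_m=\{\RR^m\}$ is thin. Assume that $\mathcal C_{k+1}$ is thin. Fix $\theta$, and let $X=\RR^k\times Y\in\mathcal C_k$, with $o=(0,y_0)$.

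\emph{Case 1: $\diam Y\ge20$.} Take $\mathcal U\supset\mathcal C_{k+1}$ from Lemma \ref{lem:stable}. By compactness and splitting, there is $\Lambda$ such that $X_{x,t}\in\mathcal U$ whenever the $Y$-component of $x$ is within $t$ of the midpoint of a minimizing segment of length $\Lambda t$.

Choose $y_*$ with $d(y_*,y_0)=5$, and contract $\bar B(y_*,8)$ by the factor $1-\varepsilon$. This shows that all of $B(y_0,2)$, except a fraction $C\varepsilon$, consists of midpoints of minimizing segments of length $\varepsilon$.

Let $Z_t$ be the set of $x\in Z$ such that $X_{x,t'}\notin\mathcal U$ for some $t'\in[t,2t]$. For such $x$, the whole ball $B(x,t)$ projects into the exceptional set for $\varepsilon=2\Lambda t$. Thus $\Sigma_q(Z_t,t)\lesssim t$.

We may assume $\rho\le1/4$. Consider the scales $t=2\rho,4\rho,\dots$ not exceeding $1/2$, and at the largest one redefine $Z_t=Z$. Assign each $x\in Z$ to the first scale with $x\in Z_t$. Lemma \ref{lem:stable} applies to the points assigned to $t$, with $s=t$. It gives
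\[
\Sigma_q(Z,\rho)\lesssim\sum_t(\rho/t)^\theta\,t\lesssim\rho^\theta.
\]

\emph{Case 2: $\delta=\diam Y<20$.} For $t\ge C\delta$, every $X_{x,t}$ lies in the neighbourhood of $\RR^k$ given by Lemma \ref{lem:stable}. That lemma and (\ref{eq:loc}) give $\Sigma_q(Z,\rho)\lesssim\max(\rho,\delta)^\theta$, which suffices when $\rho\ge\delta/80$. Otherwise put $s=\delta/40$. Each $X_{x,s}$ falls under Case 1, so (\ref{eq:loc}) gives
\[
\Sigma_q(Z,\rho)\lesssim(\rho/s)^\theta\,\Sigma_q(Z,s)\lesssim\rho^\theta.
\]

By induction, $\mathcal C_1$ is thin. By compactness, all $(M\times\RR)_{x,t}$ with $t\le t_0(n,q,\theta)$ lie in the corresponding neighbourhood of $\mathcal C_1$. A last application of Lemma \ref{lem:stable} finishes the proof.
\end{proof}

\subsection{Removing the loss}

\begin{proposition}\label{prop:sharp}
On $X=\hat M$ we have $\Sigma_p(Z,r)\lesssim r^{1+p}$ for every $0<p<\infty$.
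\end{proposition}

\begin{proof}
We may assume that $u\not\equiv0$ and that $r$ is small. The gradient estimate gives $\sup_{B(x,4r)}|u|\lesssim r$ for $x\in Z$, so we may also assume $p\le1$. Let $g=|\nabla u|$ and $g_s(x)=\fint_{B(x,s)}g$. For $x\in Z$ and small $s$,
\begin{equation}\label{eq:three}
\begin{gathered}
\sup_{B(x,s)}|u|\lesssim sg_{2s}(x),\qquad g_s(x)\lesssim\frac1s\sup_{B(x,2s)}|u|\lesssim\frac{s\,\hat\mu(B(x,4s))}{|B(x,s)|},\\
s\,\hat\mu(B(x,s))\lesssim g_{2s}(x)|B(x,s)|.
\end{gathered}
\end{equation}
These follow, in order, from the mean value inequality for $g$, the gradient estimate, Lemma \ref{lem:mu}, and testing $\Delta u^+$ against a cutoff.

Bochner's formula gives $\int_{B(o,2)}|\nabla g|^2\lesssim1$. Put $e_s(x)=s(\fint_{B(x,8s)}|\nabla g|^2)^{1/2}$. By the Poincar\'e inequality,
\begin{equation}\label{eq:poin}
|g_{s'}(x)-g_s(x)|\lesssim e_s(x)\qquad(s\le s'\le8s).
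\end{equation}
Call $x\in Z$ \emph{$s$-bad} if $e_s(x)>s^{1/4}g_s(x)$. At such a point, $g_{8s}\lesssim s^{-1/4}e_s$. Let $F'$ be an $(s/64)$-separated set of $s$-bad points, and let $q=p/18$. Then
\[
\sum_{F'}|B(x,s)|g_{8s}^2\lesssim s^{3/2},\qquad\sum_{F'}|B(x,s)|g_{8s}^q\lesssim s^{-q}\,\Sigma_q(Z,4s)\lesssim s^{1-2q}.
\]
For the second bound, we split $F'$ into boundedly many $4s$-separated sets and used Proposition \ref{prop:rough} with $\theta=1-q$. Apply the first bound where $g_{8s}>s^{1/4}$, and the second elsewhere. We obtain
\begin{equation}\label{eq:gain}
\sum_{F'}|B(x,s)|g_{8s}^p\lesssim s^{1+p/4}+s^{1+(p-9q)/4}\lesssim s^{1+p/8}.
\end{equation}

Let $F\subset Z$ be $r$-separated, and fix a small $s_0=s_0(n)$. Assign to $x\in F$ the first $s\in\{r,2r,4r,\dots\}$ for which $x$ is $s$-bad or $s\ge s_0$. This partitions $F$ into sets $F_s$. At the last scale, (\ref{eq:gain}) holds trivially without badness. Since $\sum s^{1/4}$ converges over dyadic scales, (\ref{eq:poin}) gives
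\[
g_{s'}(x)\sim g_s(x)\qquad\text{for }x\in F_s\text{ and }s'\in\{r,2r,\dots,s\}.
\]
It suffices to show that $F_s$ contributes $\lesssim r^{1+p}s^{p/8}$ to the sum defining $\Sigma_p(Z,r)$.

For $s\le64r$, this follows from (\ref{eq:three}) and (\ref{eq:gain}) with $F'=F_s$. For $s>64r$ and $x\in F_s$, (\ref{eq:three}) gives
\[
|B(x,r)|\sup_{B(x,4r)}|u|^p\lesssim r^pg_s(x)^p|B(x,r)|\lesssim r^{1+p}g_s(x)^{p-1}\hat\mu(B(x,4r)).
\]
Let $F'$ be a maximal $(s/4)$-separated subset of $F_s$, and let $y\in F'$. For $x\in F_s\cap B(y,s/4)$ we have $g_s(x)\gtrsim g_{s/2}(y)\sim g_s(y)$. The corresponding balls $B(x,4r)$ lie in $B(y,s/2)$ and have bounded overlap. As $p\le1$, these points contribute at most
\[
Cr^{1+p}g_s(y)^{p-1}\hat\mu(B(y,s/2))\lesssim r^{1+p}s^{-1}g_s(y)^p|B(y,s)|.
\]
Summing over $y$ by (\ref{eq:gain}) completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

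Apply Proposition \ref{prop:sharp} to a multiple of $e^{\sqrt\lambda z}\varphi$. For $x\in M$ and $0<p<\infty$, we get
\begin{equation}\label{eq:up}
\int_{T_r\cap B(x,1/4)}|\varphi|^p\lesssim r^{1+p}|B(x,1)|\sup_{B(x,4)}|\varphi|^p,
\end{equation}
the case $r\ge1/4$ being trivial. The mean value inequality and a covering give the upper bound in Theorem \ref{thm:Lp}. For $p=\infty$, it follows from the gradient estimate.

Now let $\lambda\ge nK$, so that $\lambda\ge1/2$ and $\Ric\ge-\lambda/n$. The hyperbolic space with $\Ric=-\lambda/n$ has the bottom of its spectrum below $\lambda/4$. By Cheng's comparison theorem \cite{Ch}, every ball in $M$ of a certain radius $R_0(n)$ therefore has first Dirichlet eigenvalue less than $\lambda$. Such a ball meets $N_\varphi$.

Put $R=4R_0+4$ and $f=\varphi^\pm/r$, and define
\[
\omega_x=\frac{dV|_{T_r\cap B(x,R)}}{r|B(x,R)|},\qquad\Phi(x)=\sup_{B(x,R+4)}|\varphi|.
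\]
Use the first inequality of Lemma \ref{lem:mu} at radius $R_0$, and the second at radius $r/2$. This gives $|\varphi(x)|\lesssim\|f\|_{L^1(\omega_x)}$.

Take $q=1/2$ if $p\ge1$, and $q=2$ if $p<1$. By (\ref{eq:up}), $\|f\|_{L^q(\omega_x)}\lesssim\Phi(x)$. Interpolating between $L^p$ and $L^q$, we find $\vartheta=\vartheta(p)\in(0,1]$ such that
\[
|\varphi(x)|\lesssim\|f\|_{L^p(\omega_x)}^\vartheta\,\Phi(x)^{1-\vartheta}.
\]
The mean value inequality gives $\|\Phi\|_{L^p(M)}\lesssim\|\varphi\|_{L^p(M)}$. Taking $L^p$ norms in $x$, and using H\"older's inequality, Fubini's theorem and doubling, we conclude that
\[
\|\varphi\|_{L^p(M)}\lesssim\big(r^{-1-1/p}\|\varphi^\pm\|_{L^p(T_r)}\big)^\vartheta\,\|\varphi\|_{L^p(M)}^{1-\vartheta}.
\]
This is the lower bound, for all $0<p\le\infty$. \qed

\begin{thebibliography}{GMS}
\bibitem[AH]{AH} L. Ambrosio and S. Honda, \emph{Local spectral convergence in $\mathrm{RCD}^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).
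\bibitem[An]{An} M. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).
\bibitem[CZ]{CZ} A. P. Calder\'on and A. Zygmund, \emph{On higher gradients of harmonic functions}, Studia Math. 24 (1964).
\bibitem[CC]{CC} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013).
\bibitem[Ch]{Ch} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975).
\bibitem[GM]{GM} B. Georgiev and M. Mukherjee, \emph{Some applications of heat flow to Laplace eigenfunctions}, arXiv:2109.00710.
\bibitem[Gi]{Gi} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.
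\bibitem[GMS]{GMS} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).
\bibitem[J]{J} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).
\bibitem[JK]{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982).
\bibitem[MS]{MS} A. Mondino and D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.
\bibitem[M]{M} M. Mukherjee, \emph{Mass non-concentration at the nodal set and sharp Wasserstein bounds for eigenfunctions}, arXiv:2103.11633, version of November 25, 2026.
\bibitem[O]{O} OpenAI, \emph{Smooth counterexamples to Yau's nodal upper bound in dimensions three and four}, preprint, September 2026, github.com/openai/math.
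\bibitem[RS]{RS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005).
\bibitem[Sa]{Sa} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).
\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.
\bibitem[SZ]{SZ} C. Sogge and S. Zelditch, \emph{Lower bounds on the Hausdorff measure of nodal sets}, Math. Res. Lett. 18 (2011).
\bibitem[St]{St} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006).
\bibitem[W]{W} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993).
\end{thebibliography}

\end{document}
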